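\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Z}{\mathbb{Z}}
\let\le\leqslant \let\ge\geqslant

\title{Linear and exponential sequences of Kempe changes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the number of Kempe changes needed between two $k$-colorings of an
$n$-vertex graph. For graphs of maximum degree at most $k$, Bonamy, Delecroix and
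Legrand-Duchesne gave a quadratic bound, the $3$-prism being the only exception.
We prove that $30n$ changes suffice, which is optimal up to an absolute constant
for every $k\ge3$. More generally, if every vertex of a connected graph has a list
at least as large as its degree, then the list colorings form at most two Kempe
classes, each of diameter at most $30n$. The same authors asked whether
polynomially many changes suffice in all $(k-1)$-degenerate graphs. We show that
the answer is negative for every $k\ge3$: as many as $2^{(n-k)/6}$ changes may be
required. For $k\in\{3,4\}$, exponential distances already occur in
$(k-1)$-degenerate graphs of maximum degree $k+1$.
\end{abstract}

In a properly colored graph, the vertices that carry one of two given colors induce
a bipartite subgraph, whose components are called \emph{Kempe chains}.
Interchanging the two colors on one chain is a \emph{Kempe change}, and it produces
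another proper coloring. The reconfiguration graph $R^k(G)$ has the $k$-colorings
of $G$ as vertices and the Kempe changes as edges. Its components are the
\emph{Kempe classes}. The surveys~\cite{Mohar,vdH} describe the role of this
operation in graph coloring, in sampling and in statistical physics.

Many connectivity results for $R^k(G)$ rest on a lemma of Las Vergnas and
Meyniel~\cite{LVM}: if $G$ is $(k-1)$-degenerate, that is, if each of its non-empty
subgraphs has a vertex of degree less than $k$, then $R^k(G)$ is connected. The
proof adds the vertices one at a time, and each of them may double the number of
changes. We are interested in when this exponential growth can be avoided. We show
that a linear number of changes is enough if the maximum degree is at most $k$, and
that the exponential growth is unavoidable under the degeneracy assumption alone.

\subsection*{Kempe distance between $\Delta$-colorings}

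Let $G$ have $n$ vertices and maximum degree $\Delta$, and let $k\ge\Delta$.
Following a conjecture of Mohar~\cite{Mohar}, Feghali, Johnson and
Paulusma~\cite{FJP} and Bonamy, Bousquet, Feghali and Johnson~\cite{BBFJ} proved
that the $k$-colorings of $G$ form a single Kempe class, except when $k=3$ and a
component of $G$ is the $3$-prism $K_2\square K_3$. The main theorem of Bonamy,
Delecroix and Legrand-Duchesne~\cite{BDL} bounds the diameter of this class by
$O(n^2)$, with a constant that depends on $\Delta$ in the journal version. To our
knowledge, this is the best bound so far for $k=\Delta$.

With more colors, linear bounds are known even if only one vertex may be recolored
at a time. Cambie, Cames van Batenburg and Cranston~\cite{CCC} showed that $2n$
steps suffice for $k\ge\Delta+2$. Bousquet, Feuilloley, Heinrich and
Rabie~\cite{BFHR} showed that, in a connected graph with $\Delta\ge3$,
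$O_\Delta(n)$ steps suffice between two $(\Delta+1)$-colorings that each have a
recolorable vertex.

In Section~\ref{sec:delta} we determine the order of the Kempe diameter in the
whole range $k\ge\Delta$, with constants independent of $k$ and $\Delta$.

\begin{mainthm}\label{thm:delta}
Let $G$ be an $n$-vertex graph of maximum degree at most $k$. Any two
$k$-colorings of $G$ are joined by at most $30n$ Kempe changes, unless $k=3$ and a
component of $G$ is the $3$-prism. Conversely, for every $k\ge3$ there are
connected $k$-regular graphs, of arbitrarily large order $n$, with two
$k$-colorings that are at least $n/8$ Kempe changes apart.
\end{mainthm}

\subsection*{Kempe distance between list colorings}

We deduce the upper bound from a statement on lists that has no exceptional graph.
A list assignment $L$ is a \emph{degree assignment} if $|L(v)|\ge\deg(v)$ for every
vertex $v$, and $v$ is \emph{slack} if $|L(v)|>\deg(v)$. We write $R^L(G)$ for the
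graph on the $L$-colorings of $G$ in which adjacent colorings differ by one Kempe
change.

\begin{mainthm}\label{thm:list}
Let $L$ be a degree assignment of a connected $n$-vertex graph $G$. Then $R^L(G)$
has at most two components, and each has diameter at most $30n$. If some vertex is
slack, then $R^L(G)$ is connected and has diameter at most $10n$.
\end{mainthm}

A linear bound was obtained in~\cite{BDL} when all vertices but one are slack.
Cranston and Mahmoud~\cite{CM} proved that one slack vertex makes $R^L(G)$
connected, and observed that two classes occur on a cycle with lists
$\{1,2\},\{2,3\},\dots,\{n,1\}$. Our proof, in Section~\ref{sec:list}, shows that
cycles of this kind are the only obstacle. As in~\cite{BDL}, we modify both
colorings so that they agree on more and more vertices. However, the next vertex
is found by a counting argument instead of being prescribed by an ordering, and it
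costs at most three changes. The cycles left over are then treated in one traversal
of the graph.

Theorem~\ref{thm:list} turns any connectivity result for degree assignments into a
linear bound. The first case below uses the theorem of Cranston and
Mahmoud~\cite{CM}. The second uses a recent preprint of Wang~\cite{Wang}, which
extends the $4$-connected case due to Chakraborty, Feghali and Mahmoud~\cite{CFM}.
These papers prove that $R^L(G)$ is connected under the stated hypotheses.

\begin{maincor}
Let $G$ be a connected $n$-vertex graph that is neither complete nor the
$3$-prism. Then $R^L(G)$ has diameter at most $30n$ if all lists have size
$\Delta(G)\ge3$, and also if $G$ is $3$-connected and $L$ is a degree assignment.
\end{maincor}

\subsection*{Kempe distance in degenerate graphs}

The question that motivates~\cite{BDL} is whether $R^k(G)$ has polynomial diameter
for all $(k-1)$-degenerate graphs $G$; see also~\cite[Conjecture~1.3]{DFKLP}. The
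answer is positive when the treewidth is at most $k-1$ or the maximum average
degree is at most $k-\varepsilon$~\cite{BDL}. It is also positive for
$(k-2)$-degenerate graphs and fixed $k$, by a theorem of Bousquet and
Heinrich~\cite{BH}. In Section~\ref{sec:degenerate} we answer the general question
in the negative.

\begin{mainthm}\label{thm:exp}
Let $k\ge3$ and $m\ge1$. There is a $(k-1)$-degenerate graph with two
$k$-colorings that are at least $2^m$ Kempe changes apart. It can be chosen with
either of the following properties:
\begin{enumerate}
\item it has $6m+k$ vertices and treewidth at most $k+1$;
\item it has $O_k(m)$ vertices and maximum degree at most
  $k+\lceil\sqrt k\,\rceil-1$.
\end{enumerate}
\end{mainthm}

The argument of Las Vergnas and Meyniel gives the upper bound $2^n-1$. Hence for
every fixed $k\ge3$, the largest diameter of $R^k(G)$ over $(k-1)$-degenerate
$n$-vertex graphs is $2^{\Theta(n)}$. For $k\in\{3,4\}$, the second point shows that
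raising the maximum degree in Theorem~\ref{thm:delta} by one can make the diameter
exponential while $R^k(G)$ stays connected. For $k\ge5$, our results leave open the
maximum degrees from $k+1$ to $k+\lceil\sqrt k\,\rceil-2$.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and colorings are proper. We identify an induced
subgraph with its vertex set, and $N[X]$ consists of $X$ and all its neighbors. An
\emph{$L$-coloring} gives each vertex $v$ a color from its finite list $L(v)$.

Let $\varphi$ be an $L$-coloring of $G$. For distinct colors $a$ and $b$, an
\emph{$\{a,b\}$-chain} is a component of the subgraph induced by the vertices
colored $a$ or $b$; it may be a single vertex. A vertex of such a chain is
\emph{faulty} if its list misses $a$ or $b$. The chain is \emph{valid} if it has no
faulty vertex, that is, if swapping its colors gives an $L$-coloring. We write
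$\dist$ for the distance in $R^L(G)$.

A color is \emph{free} at $v$ if it belongs to $L(v)\setminus\varphi(N[v])$. Giving
$v$ a free color is a Kempe change. A vertex with no free color is \emph{locked}.

For $X\subseteq V(G)$, the \emph{residual list} of $v\in X$ is
\[
L_X^\varphi(v)=L(v)\setminus\varphi(N(v)\setminus X).
\]
It depends only on the colors outside $X$, and it contains $\varphi(v)$. The
following facts are immediate from the definition.

\begin{observation}\label{obs:residual}
\leavevmode
\begin{enumerate}
\item For $v\in X$ we have $|L_X^\varphi(v)|-\deg_{G[X]}(v)\ge|L(v)|-\deg_G(v)$. If
  equality holds, then the neighbors of $v$ outside $X$ have pairwise distinct
  colors, all in $L(v)$.
\item In an $L$-coloring that agrees with $\varphi$ outside $X$, every chain of
  $G[X]$ that is valid for $L_X^\varphi$ is a valid chain of $G$.
\end{enumerate}
\end{observation}

We need the inductive step of Las Vergnas and Meyniel~\cite{LVM}, in the list
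version of~\cite{CM}. We repeat their argument in order to count the changes.

\begin{lemma}[\cite{LVM,CM}]\label{lem:lift}
Let $v$ be a slack vertex and let $\alpha,\beta$ be $L$-colorings of $G$. If their
restrictions are at distance at most $T$ in $R^L(G-v)$, then
$\dist(\alpha,\beta)\le2T+1$.
\end{lemma}

\begin{proof}
Consider a step of the sequence in $G-v$, which swaps an $\{a,b\}$-chain $K$. If
$K$ is a chain of $G$, we swap it. Otherwise, say that $v$ is colored $a$ and has a
neighbor in $K$, colored $b$. If $v$ has a free color, we give it to $v$ and then
swap $K$. If $v$ is locked, then, as $v$ is slack, its neighbors have distinct
colors, all in $L(v)$. So $K\cup\{v\}$ is a valid chain, and we swap it. After the
last step, at most one more change gives $v$ the color $\beta(v)$.
\end{proof}

The only result that the proofs of our three theorems use without proof is the
following.

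\begin{theorem}[\cite{FJP,BBFJ}]\label{thm:mohar}
Let $k\ge3$ and let $G$ be a connected $k$-regular graph that is neither complete
nor the $3$-prism. Then $R^k(G)$ is connected.
\end{theorem}

\section{Recoloring with degree assignments}\label{sec:list}

Throughout this section, $L$ is a degree assignment of a connected $n$-vertex graph
$G$. An induced cycle $C$ is \emph{jammed} in an $L$-coloring $\varphi$ if it
carries at least three colors and its vertices can be numbered $v_1,\dots,v_\ell$
in cyclic order so that
\[
L_C^\varphi(v_i)=\{\varphi(v_i),\varphi(v_{i+1})\}\qquad\text{for all $i$ modulo $\ell$.}
\]
This depends only on the colors of $N[C]$. \emph{Rotating} $C$ means giving every
$v_i$ the color $\varphi(v_{i+1})$. The result is an $L$-coloring $\varphi^C$, in
which $C$ is jammed with the reverse numbering. Note that $\varphi$ and $\varphi^C$
are the only $L$-colorings that agree with $\varphi$ outside $C$: if $v_i$ takes
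the color $\varphi(v_{i+1})$, then $v_{i+1}$ must take $\varphi(v_{i+2})$, and so on
around the cycle.

The main step towards Theorem~\ref{thm:list} is the following.

\begin{proposition}\label{prop:main}
For any $L$-colorings $\alpha$ and $\beta$, there are $L$-colorings $\alpha'$ and
$\beta'$ with $\dist(\alpha,\alpha')+\dist(\beta,\beta')\le10n$ such that either
\begin{enumerate}
\item $\alpha'=\beta'$, or
\item no vertex is slack, and $\beta'$ is obtained from $\alpha'$ by rotating one
  jammed cycle.
\end{enumerate}
\end{proposition}

\subsection{Agreeing on one more vertex}

We call a pair $(\alpha,\beta)$ of $L$-colorings \emph{exceptional} if the whole
graph $G$ is a cycle jammed in $\alpha$, and $\beta=\alpha^G$.

\begin{lemma}\label{lem:step}
If $(\alpha,\beta)$ is not exceptional, then there are $L$-colorings $\alpha'$ and
$\beta'$ that agree on some vertex and satisfy
$\dist(\alpha,\alpha')+\dist(\beta,\beta')\le3$. If $G$ is a tree, the bound $3$
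can be replaced by $1$.
\end{lemma}

\begin{proof}
Consider the pairs $(v,c)$ with $c\in L(v)$. Such a pair is \emph{blocked} in
$\varphi$ if $c\ne\varphi(v)$ and the $\{\varphi(v),c\}$-chain containing $v$ is
not valid. If it is not blocked, then $v$ can be given the color $c$ with at most
one change. Let $B(\varphi)$ be the number of blocked pairs.

The chain of a blocked pair has at least one edge, and the chains with at least one
edge partition $E(G)$. A valid chain accounts for no blocked pair. An invalid chain
$K$ accounts for one blocked pair per non-faulty vertex, hence for at most
$|V(K)|-1\le|E(K)|$ of them. Therefore
\begin{equation}\label{eq:count}
B(\varphi)\le|E(G)|,
\end{equation}
and if equality holds, then every chain with an edge is a tree with exactly one
faulty vertex.

If some pair $(v,\beta(v))$ is not blocked in $\alpha$, then one change suffices.
By~\eqref{eq:count}, this is the case when $G$ is a tree. If some pair is blocked
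neither in $\alpha$ nor in $\beta$, then two changes suffice. So we may assume that
every pair is blocked in $\alpha$ or in $\beta$. In particular
$\alpha(v)\ne\beta(v)$ for all $v$, and
\[
2|E(G)|\le\sum_v|L(v)|\le B(\alpha)+B(\beta)\le2|E(G)|.
\]
Thus $\deg(v)=|L(v)|\ge2$ for all $v$, no pair is blocked in both colorings, and
\eqref{eq:count} is an equality for $\alpha$.

From now on, chains and locked vertices refer to $\alpha$. If $u$ is locked, then
$\deg(u)-1$ of its neighbors carry the colors of $L(u)\setminus\{\alpha(u)\}$, once
each. We call the color of the remaining neighbor the \emph{extra color} of $u$. It
is the only color on $N(u)$ that is repeated or lies outside $L(u)$. Moreover, $u$
has degree at most $2$ in every chain, and degree at most $1$ in a chain where it
is faulty.

Let $K$ be a chain with an edge. It has a non-faulty leaf $u_0$. Let $c$ be the
color of $K$ other than $\alpha(u_0)$. The pair $(u_0,c)$ is blocked in $\alpha$,
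hence not in $\beta$. Follow $K$ from $u_0$ along a path $u_0u_1\dots u_t$, stopping
at the first vertex $u_t$ with $t\ge1$ that is not locked, or is faulty, or has
degree other than $2$ in $K$. Suppose that $u_t$ is not locked, and give it a free
color. This color is not one of the two colors of $K$, so $u_0\dots u_{t-1}$
becomes a valid chain, and swapping it gives $u_0$ the color $c$. With at most one
change in $\beta$, we are done.

We may therefore assume, for every $K$, that $u_t$ is locked. Then $u_t$ has degree
$1$ in $K$, so $K$ is the path $u_0\dots u_t$ and $u_t$ is its faulty vertex. Orient
this path from $u_t$ to $u_0$. Doing so for every $K$ orients all the edges of $G$.
For each arc $u_i\to u_{i-1}$, the vertex $u_i$ is locked and $\alpha(u_{i-1})$ is
its extra color. So all the arcs leaving a vertex lie in the same chain, and every
out-degree is at most $1$.

Hence $|E(G)|\le n$. As $G$ is connected with minimum degree at least $2$, it is a
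cycle, and it is oriented cyclically. Number it so that $v_{i+1}\to v_i$. The head
of an arc is not faulty in the chain of that arc, so
$L(v_i)=\{\alpha(v_i),\alpha(v_{i+1})\}$ and $\beta(v_i)=\alpha(v_{i+1})$. Since all
chains are paths, $\alpha$ uses at least three colors. Thus $(\alpha,\beta)$ is
exceptional, a contradiction.
\end{proof}

\begin{corollary}\label{cor:cycles}
Let $\alpha$ and $\beta$ be $L$-colorings of $G$.
\begin{enumerate}
\item There are $L$-colorings $\alpha_0,\beta_0$ and pairwise disjoint, pairwise
  non-adjacent cycles $C_1,\dots,C_p$ (possibly none), all jammed in $\alpha_0$,
  such that rotating all of them turns $\alpha_0$ into $\beta_0$, and
  \[
  \dist(\alpha,\alpha_0)+\dist(\beta,\beta_0)\le3\Big(n-\sum_j|C_j|\Big).
  \]
\item If $G$ is a cycle and $(\alpha,\beta)$ is not exceptional, then
  $\dist(\alpha,\beta)\le n+2$.
\end{enumerate}
\end{corollary}

\begin{proof}
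We maintain two colorings and a set $X$ outside which they agree, starting with
$\alpha$, $\beta$ and $X=V(G)$. The two colorings have the same residual lists on
$X$, and these form a degree assignment by Observation~\ref{obs:residual}. As long
as $G[X]$ has a component on which the pair is not exceptional, we apply
Lemma~\ref{lem:step} to this component with the residual lists, and remove from $X$
one vertex on which the colorings now agree. The changes are valid in $G$, again by
Observation~\ref{obs:residual}. When the process stops, the components of $G[X]$
are the required cycles.

In the second case, the first vertex costs at most three changes. After that, every
component of $G[X]$ is a path, so each further vertex costs at most one.
\end{proof}

\subsection{Rotating jammed cycles}

We first show that a Kempe chain cannot pass through a jammed cycle.

\begin{lemma}\label{lem:pendant}
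Let $C$ be jammed in $\varphi$. Then no vertex of $C$ is slack. Moreover, let $S$
be an $\{a,b\}$-chain of the graph $C$. At most one edge joins $S$ to a vertex of
$G-C$ colored $a$ or $b$, and if there is such an edge, then every vertex of $S$
has both $a$ and $b$ in its list.
\end{lemma}

\begin{proof}
The residual lists on $C$ have size $2$. By Observation~\ref{obs:residual}, no
vertex $v$ of $C$ is slack, and the neighbors of $v$ outside $C$ have distinct
colors, all in $L(v)$. As $C$ carries at least three colors, $S$ is a path
$v_iv_{i+1}\dots v_j$. Every vertex of $S$ other than $v_j$ has residual list
$\{a,b\}$, and so has no neighbor colored $a$ or $b$ outside $C$. Say that
$\varphi(v_j)=a$. Then $v_j$ has at most one neighbor colored $b$ outside $C$, and
if it has one, then $b\in L(v_j)$.
\end{proof}

A \emph{lever} of a vertex $z$ is a valid chain of $G-z$ that contains exactly one
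neighbor of $z$. Whatever its size, a lever behaves like a pendant vertex with a
list of size two. The next two lemmas show that a lever can be used to rotate an
adjacent cycle, and that it can be handed over to a neighbor for at most one
change.

\begin{lemma}\label{lem:rotate}
Let $C$ be jammed in $\varphi$, and let $z\notin C$ have a neighbor in $C$. If $z$
has a lever $S$ disjoint from $N[C]$, then $\dist(\varphi,\varphi^C)\le8|C|$.
\end{lemma}

\begin{proof}
Let $a,b$ be the colors of $S$, let $w$ be the neighbor of $z$ in $S$, and let
$X=C\cup\{z\}\cup S$. The only edge between $S$ and $X\setminus S$ is $wz$, and
$a,b\in L_X^\varphi(v)$ for all $v\in S$. Consider $G'=G[C\cup\{z,w\}]$ with the
lists $L'(w)=\{a,b\}$ and $L'(v)=L_X^\varphi(v)$ for $v\ne w$. This is a degree
assignment of $G'$.

With these lists, $w$ is slack in $G'$, the vertex $z$ is slack in $G'-w$, and any
neighbor of $z$ on $C$ is slack in $C=G'-\{w,z\}$. In particular, the restrictions
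of $\varphi$ and $\varphi^C$ to $C$ are not exceptional for $L'$, and
Corollary~\ref{cor:cycles} joins them by at most $|C|+2$ changes. Two applications
of Lemma~\ref{lem:lift} give a sequence of at most $4|C|+11\le8|C|$ changes between
the restrictions to $G'$.

Every chain of this sequence that contains $w$ has colors $\{a,b\}$, and we add all
of $S$ to it. We obtain a sequence of changes in $G[X]$ that are valid for
$L_X^\varphi$, hence valid in $G$. In the end $w$ has its initial color, so $S$ has
been swapped an even number of times and the resulting coloring is $\varphi^C$.
\end{proof}

\begin{lemma}\label{lem:push}
Let $S$ be a lever of $z$ in $\varphi$, and let $z'\in N(z)\setminus N[S]$. Then
either $z'$ has a lever contained in $S\cup\{z\}$, or $S$ is a valid chain of $G$
and $z'$ has such a lever once $S$ is swapped.
\end{lemma}

\begin{proof}
Let $w$ be the neighbor of $z$ in $S$, and let $a=\varphi(w)$ and $b$ be the colors
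of $S$. The set $L(z)\setminus\varphi(N(z)\setminus\{w,z'\})$ has at least two
elements, so it contains a color $c\ne\varphi(z)$.
\begin{itemize}
\item If $c\ne a$, then $\{z\}$ is a valid $\{\varphi(z),c\}$-chain of $G-z'$.
\item If $c=a$ and $\varphi(z)=b$, then $S\cup\{z\}$ is a valid $\{a,b\}$-chain of
  $G-z'$.
\item If $c=a$ and $\varphi(z)\ne b$, then $\varphi(z)\notin\{a,b\}$, so $S$ is a
  valid chain of $G$. Swapping it gives $w$ the color $b$, and $\{z\}$ becomes a
  valid $\{\varphi(z),a\}$-chain of $G-z'$.
\end{itemize}
In each case, $z$ is the only neighbor of $z'$ in the chain obtained.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:main}}

Let $\alpha_0$, $\beta_0$ and $C_1,\dots,C_p$ be given by
Corollary~\ref{cor:cycles}. We may assume that $p\ge1$. We choose a set $Z$ that
will provide the first levers, and a family $\mathcal C$ of cycles to rotate.
\begin{itemize}
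\item Suppose that some vertex $s$ is slack. Attach to $s$ a new pendant vertex
  $r$, whose list consists of two new colors, and give $r$ the same color in
  $\alpha_0$ and $\beta_0$. We still have a degree assignment. A valid chain of the
  new graph is either $\{r\}$ or a valid chain of $G$, so we may work in the new
  graph. Let $Z=\{r\}$ and $\mathcal C=\{C_1,\dots,C_p\}$. By
  Lemma~\ref{lem:pendant}, $s$ lies on none of these cycles.
\item Suppose that no vertex is slack. Let $Z=C_1$ and
  $\mathcal C=\{C_2,\dots,C_p\}$.
\end{itemize}
In both cases, $Z$ is disjoint from $N[C]$ for every $C\in\mathcal C$.

Let $\varphi$ be obtained from $\alpha_0$ by rotating some cycles of $\mathcal C$.
Then every vertex $z\notin Z$ with a neighbor $v\in Z$ has a lever contained in
$Z$. In the first case this lever is $\{r\}$. In the second case it is the
$\{\varphi(v),\varphi(z)\}$-chain of $C_1$ that contains $v$, by
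Lemma~\ref{lem:pendant}.

The \emph{depth} of a vertex is its distance to $Z$. For each vertex of depth
$d\ge2$, choose a neighbor of depth $d-1$ as its parent. This defines a forest on
the vertices outside $Z$, whose roots are the vertices of depth $1$. Order these
vertices so that parents precede their children. The \emph{owner} of
$C\in\mathcal C$ is the first vertex of $N[C]$. It does not lie on $C$, because
every vertex of $C$ has depth at least $2$ and thus has a parent in $N[C]$.

For $z\notin Z$, let $T_z$ consist of $z$ and its descendants, let $A_z$ consist of
$Z$ and the proper ancestors of $z$, and let $\mathcal C_z$ be the set of cycles
whose owner is in $T_z$. By the choice of the owners,
\begin{equation}\label{eq:far}
A_z\cap N[C]=\emptyset\qquad\text{for all }C\in\mathcal C_z.
\end{equation}

\begin{claim}\label{cl:tour}
Let $\varphi$ be an $L$-coloring in which the cycles of $\mathcal C_z$ are jammed
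and $z$ has a lever $S\subseteq A_z$. The coloring obtained by rotating all these
cycles is at distance at most $2(|T_z|-1)+8\sum_{C\in\mathcal C_z}|C|$ from
$\varphi$.
\end{claim}

\begin{proof}
We use induction on $|T_z|$. By~\eqref{eq:far}, rotating a cycle of $\mathcal C_z$
changes no color in $N[S]$, and swapping $S$ leaves these cycles jammed. Rotating
one of them also leaves the others jammed, since they are pairwise non-adjacent.

First rotate the cycles owned by $z$, one at a time, using Lemma~\ref{lem:rotate}.
Then treat each child $z'$ of $z$ in turn. Its depth exceeds that of every vertex
of $A_z$ by at least $2$, so $z'\notin N[S]$. By Lemma~\ref{lem:push}, after
possibly swapping $S$, the vertex $z'$ has a lever in $S\cup\{z\}\subseteq A_{z'}$.
Rotate the cycles of $\mathcal C_{z'}$ using the induction hypothesis. If $S$ was
swapped, it is still a valid chain of $G$, and we swap it back. The net effect is
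to rotate the cycles of $\mathcal C_{z'}$, so $S$ is again a lever of $z$. The
child $z'$ costs at most $2|T_{z'}|+8\sum_{C\in\mathcal C_{z'}}|C|$ changes, and the
claim follows by summing.
\end{proof}

Starting from $\alpha_0$, apply Claim~\ref{cl:tour} to each root of the forest in
turn. We reach the coloring $\alpha'$ in which all the cycles of $\mathcal C$ are
rotated. Let $\beta'=\beta_0$. Then $\alpha'=\beta'$ if some vertex is slack, and
otherwise the two differ by the rotation of $C_1$. Finally,
\[
\dist(\alpha,\alpha')+\dist(\beta,\beta')
\le3\Big(n-\sum_j|C_j|\Big)+2n+8\sum_j|C_j|\le10n.
\]
This proves Proposition~\ref{prop:main}.\qed

\subsection{Proof of Theorem~\ref{thm:list}}

If some vertex is slack, Proposition~\ref{prop:main} gives
$\dist(\alpha,\beta)\le10n$ for all $\alpha$ and $\beta$. We use this case to deal
with the last cycle.

\begin{lemma}\label{lem:last}
Let $C$ be jammed in $\varphi$. Then either $\dist(\varphi,\varphi^C)\le20n$, or
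$R^L(G)$ has exactly two components, one containing $\varphi$ and the other
$\varphi^C$.
\end{lemma}

\begin{proof}
Assume that $\dist(\varphi,\varphi^C)>20n$, and let $D=10(n-|C|)$. Consider
$H=G-C$ with the lists $L$. Each component of $H$ contains a neighbor of $C$, which
is slack in $H$. Hence $R^L(H)$ has diameter at most $D$.

Suppose that $C$ is jammed in some $L$-coloring of $G$, and let $K$ be a valid
chain of $H$ in this coloring. By Lemma~\ref{lem:pendant}, the chain of $G$ that
contains $K$ is valid and meets $H$ exactly in $K$. So the change on $K$ extends to
a single change in $G$.

Let $\gamma$ be any $L$-coloring of $G$, and let $\psi_0,\dots,\psi_T$ be a path in
$R^L(H)$ from $\varphi_{|H}$ to $\gamma_{|H}$, with $T\le D$. We construct
extensions $\varphi_t$ of $\psi_t$, in which $C$ is jammed, such that
\[
\dist(\varphi,\varphi_t)\le t\qquad\text{and}\qquad\dist(\varphi^C,\varphi_t^C)\le t.
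\]
Let $\varphi_0=\varphi$. Given $\varphi_t$ with $t<T$, extend the change from
$\psi_t$ to $\psi_{t+1}$ in both $\varphi_t$ and $\varphi_t^C$. Call the results
$\varphi_{t+1}$ and $\varphi'_{t+1}$; they agree outside $C$. If their restrictions
to $C$ were not exceptional for the residual lists, Corollary~\ref{cor:cycles}
would give $\dist(\varphi,\varphi^C)\le2D+|C|+2\le20n$. So $C$ is jammed in
$\varphi_{t+1}$ and $\varphi'_{t+1}=\varphi_{t+1}^C$, as required.

Since $\gamma$ agrees with $\varphi_T$ outside $C$, it equals $\varphi_T$ or
$\varphi_T^C$. Thus the two balls of radius $D$ around $\varphi$ and $\varphi^C$
cover $R^L(G)$. As $2D+1\le20n$, they are disjoint and no edge joins them.
\end{proof}

Now let $\alpha$ and $\beta$ be any $L$-colorings, and apply
Proposition~\ref{prop:main}. If $\alpha'\ne\beta'$, apply Lemma~\ref{lem:last} to
$\alpha'$. We find that either $\dist(\alpha,\beta)\le30n$, or $R^L(G)$ has exactly
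two components and $\alpha$ and $\beta$ lie in different ones. This proves
Theorem~\ref{thm:list}.\qed

\section{Recoloring graphs of maximum degree $k$}\label{sec:delta}

We now prove the two parts of Theorem~\ref{thm:delta}.

\subsection{The upper bound}

The components can be recolored separately, so assume that $G$ is connected and
$k$-colorable. If $k\le2$, any two $k$-colorings differ by at most one change. If
$k\ge3$, give every vertex the list $\{1,\dots,k\}$. If $G$ is not $k$-regular, it
has a slack vertex and Theorem~\ref{thm:list} gives the bound $10n$. Otherwise $G$
is not complete, since it is $k$-colorable, and it is not the $3$-prism by
assumption. Then $R^k(G)$ is connected by Theorem~\ref{thm:mohar}, and has diameter
at most $30n$ by Theorem~\ref{thm:list}.\qed

\subsection{The lower bound}

Let $m\ge2$ be even. For $i\in\Z_m$, let $Q_i$ be a copy of $K_{k+1}$ with one edge
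$x_iy_i$ removed, and add the edges $y_ix_{i+1}$. The resulting graph is connected
and $k$-regular, and has $n=m(k+1)$ vertices.

Label $x_i$ and $y_i$ with $1$, and the other vertices of $Q_i$ with $2,\dots,k$.
Every $k$-coloring gives $x_i$ and $y_i$ the same color. So a $k$-coloring amounts
to a family of permutations $\pi_i$ of $\{1,\dots,k\}$, mapping labels to colors,
with $\pi_i(1)\ne\pi_{i+1}(1)$ for all $i$. Let $\Phi$ be the total number of
cycles, fixed points included, of the $m$ permutations $\pi_i^{-1}\pi_{i+1}$.

Any two colors induce a connected subgraph of each $Q_i$. A Kempe change on colors
$a,b$ therefore replaces $\pi_i$ by $(a\;b)\pi_i$ for all $i$ in a cyclic interval.
This alters at most two of the permutations $\pi_i^{-1}\pi_{i+1}$, and multiplies
each of them by a transposition. So $\Phi$ changes by at most $2$.

Let $\pi_i$ be the identity for even $i$. For odd $i$, let $\pi_i$ be $(1\;2)$ in
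the coloring $\alpha$, and $(1\;2\;\cdots\;k)$ in the coloring $\beta$. Then
$\Phi(\alpha)=m(k-1)$ and $\Phi(\beta)=m$, so
$\dist(\alpha,\beta)\ge m(k-2)/2\ge n/8$.\qed

\section{Recoloring degenerate graphs}\label{sec:degenerate}

We first work with three colors, which we identify with $\Z_3$. Along a sequence of
colorings, the color of a vertex walks on a triangle, and we count its steps with
signs. Winding arguments of this type are classical when vertices are recolored one
at a time~\cite{CHJ}. Here we build a graph in which each vertex of a sequence
$p_0,\dots,p_m$ has to wind twice as much as the previous one.

The graph $G_m$ starts with two adjacent vertices $r_1,r_2$ and a vertex $p_0$. For
$i=0,\dots,m-1$, we add six vertices in the following order, each with two earlier
neighbors (see Figure~\ref{fig:gadget}).
\[
\begin{array}{l|cccccc}
\text{new vertex}&x_i&x'_i&y_i&y'_i&q_i&p_{i+1}\\\hline
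\text{joined to}&r_1,p_i&r_1,x_i&r_2,p_i&r_2,y_i&x'_i,y'_i&p_i,q_i
\end{array}
\]
Thus $G_m$ is $2$-degenerate and has $6m+3$ vertices.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[v/.style={draw,circle,minimum size=9mm,inner sep=0pt}]
\node[v] (p) at (0,0) {$p_i$};
\node[v] (q) at (6,0) {$q_i$};
\node[v] (w) at (3,0) {$p_{i+1}$};
\node[v] (x) at (1.8,1.1) {$x_i$};
\node[v] (xx) at (4.2,1.1) {$x'_i$};
\node[v] (y) at (1.8,-1.1) {$y_i$};
\node[v] (yy) at (4.2,-1.1) {$y'_i$};
\node[v,fill=black!10] (r) at (3,2.1) {$r_1$};
\node[v,fill=black!10] (s) at (3,-2.1) {$r_2$};
\draw (p)--(x)--(xx)--(q)--(yy)--(y)--(p);
\draw (p)--(w)--(q);
\draw (x)--(r)--(xx);
\draw (y)--(s)--(yy);
\end{tikzpicture}
\caption{One stage of $G_m$. The vertices $r_1$ and $r_2$ are shared by all stages;
the edge $r_1r_2$ is not drawn.}
\label{fig:gadget}
\end{figure}

A $3$-coloring of $G_m$ is \emph{normal} if $r_1$ has color $1$ and $r_2$ has color
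$2$. Two colorings differ by an \emph{exchange} if one is obtained from the other
by interchanging two colors on some set of vertices, possibly empty. Every Kempe
change is an exchange.

\begin{proposition}\label{prop:exp}
The graph $G_m$ has two normal $3$-colorings $\alpha$ and $\beta$ such that every
sequence of exchanges leading from $\alpha$ to $\beta$ through normal $3$-colorings
has length at least $2^m$.
\end{proposition}

\subsection{Doubling the winding number}

\begin{lemma}\label{lem:gadget}
Let $0\le i<m$.
\begin{enumerate}
\item In a normal coloring, $p_i$ and $q_i$ have distinct colors. Conversely, when
  $r_1$ and $r_2$ are colored $1$ and $2$, any two distinct colors on $p_i$ and
  $q_i$ extend to $x_i,x'_i,y_i,y'_i$.
\item An exchange between two normal colorings recolors at most one of $p_i$ and
  $q_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the index $i$. The color of $p$ differs from that of $r_1$ or $r_2$, say of
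$r_1$. Then $x$ has the third color and $x'$ has the color of $p$, so $q$ does not.
Conversely, let $p$ and $q$ have distinct colors. If $p$ and $r_1$ have distinct
colors, we color $x$ and $x'$ as just described. Otherwise we give $x$ the color of
$q$, and $x'$ the third color. The same applies to $y$ and $y'$.

For the second point, suppose that $p$ and $q$ have colors $a$ and $b$ in one
coloring, and $b$ and $a$ in the other. The third color $c$ is carried by the same
vertices in both. One of $a,b$ belongs to $\{1,2\}$. By symmetry between the two
colorings and between $r_1$ and $r_2$, we may assume that $b=1$. In the first
coloring, $x$ is adjacent to the colors $a$ and $b$, so it is colored $c$. Then in
the second coloring, the neighbors $q$, $r_1$ and $x$ of $x'$ have colors $a$, $b$
and $c$, which is impossible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exp}]
By Lemma~\ref{lem:gadget}, for any color of $p_0$ there is a normal coloring
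$\varphi$ with $\varphi(q_i)=\varphi(p_i)+1$ and $\varphi(p_{i+1})=\varphi(p_i)+2$
for all $i<m$. Let $\alpha$ and $\beta$ be two such colorings with
$\alpha(p_0)\ne\beta(p_0)$. Let $\alpha=\varphi_0,\dots,\varphi_T=\beta$ be normal
colorings, consecutive ones differing by an exchange. For a vertex $v$, let
$\delta_t(v)$ be the integer in $\{-1,0,1\}$ congruent to
$\varphi_{t+1}(v)-\varphi_t(v)$ modulo $3$, and let
\[
h(v)=\sum_{t=0}^{T-1}\delta_t(v).
\]

Fix $i<m$. By Lemma~\ref{lem:gadget}, at most one of $\delta_t(p_i)$ and
$\delta_t(q_i)$ is non-zero. Moreover $p_i$, $q_i$ and $p_{i+1}$ always have three
distinct colors, whose sum is $0$ in $\Z_3$. Let $\varepsilon_t\in\{1,2\}$ be
congruent to $\varphi_t(q_i)-\varphi_t(p_i)$. Then
\[
\delta_t(p_{i+1})=-\delta_t(p_i)-\delta_t(q_i)
\qquad\text{and}\qquad
\varepsilon_{t+1}-\varepsilon_t=\delta_t(q_i)-\delta_t(p_i).
\]
Indeed, in each equation the two sides are congruent modulo $3$ and lie in
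$\{-1,0,1\}$. We sum over $t$. Since $\varepsilon_0=\varepsilon_T=1$, the second
equation gives $h(q_i)=h(p_i)$, and the first then gives $h(p_{i+1})=-2h(p_i)$.

Finally, $h(p_0)\ne0$ because $\alpha(p_0)\ne\beta(p_0)$. Hence
$T\ge|h(p_m)|=2^m|h(p_0)|\ge2^m$.
\end{proof}

\subsection{Adding colors}

Let $J$ be obtained from $G_m$ by adding a clique $u_1,\dots,u_{k-3}$ joined to all
of $G_m$. We say that a graph $G$ \emph{simulates} $J$ if $V(J)\subseteq V(G)$ and
the restrictions to $V(J)$ of the $k$-colorings of $G$ are exactly the
$k$-colorings of $J$.

\begin{lemma}\label{lem:simulate}
If $G$ simulates $J$, then $G$ has two $k$-colorings at distance at least $2^m$ in
$R^k(G)$.
\end{lemma}

\begin{proof}
We use the colors of $\Z_3$ and $k-3$ further colors $c_1,\dots,c_{k-3}$. Extend
the colorings of Proposition~\ref{prop:exp} to $J$ by coloring each $u_j$ with
$c_j$, and then extend them to $G$. A sequence of $T$ Kempe changes between these
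extensions restricts to a sequence $\varphi_0,\dots,\varphi_T$ of $k$-colorings of
$J$, consecutive ones differing by an exchange.

The set $Q=\{r_1,r_2,u_1,\dots,u_{k-3}\}$ is a clique of size $k-1$ in $J$. So
there is a unique permutation $\sigma_t$ of the colors such that
$\sigma_t\varphi_t$ agrees with $\varphi_0$ on $Q$. Suppose that step $t$
interchanges $a$ and $b$. If it recolors no vertex of $Q$, then
$\sigma_{t+1}=\sigma_t$. Otherwise it recolors every vertex of the clique $Q$
colored $a$ or $b$, and $\sigma_{t+1}=\sigma_t\,(a\;b)$. In both cases,
$\sigma_t\varphi_t$ and $\sigma_{t+1}\varphi_{t+1}$ differ by an exchange of
$\sigma_t(a)$ and $\sigma_t(b)$.

The restrictions of the colorings $\sigma_t\varphi_t$ to $G_m$ are normal
$3$-colorings, and $\sigma_0$ and $\sigma_T$ are the identity. By
Proposition~\ref{prop:exp}, $T\ge2^m$.
\end{proof}

\begin{proof}[Proof of the first point of Theorem~\ref{thm:exp}]
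The graph $J$ simulates itself and has $6m+k$ vertices. If we list the vertices
$u_j$ first, every vertex has at most $k-1$ earlier neighbors, so $J$ is
$(k-1)$-degenerate. Each block of $J-Q$ is a union of three internally disjoint
paths from $p_i$ to $q_i$, and has treewidth $2$. Hence $J$ has treewidth at most
$2+|Q|=k+1$.
\end{proof}

\subsection{Bounding the degree}

It remains to simulate $J$ with small degrees. We spread the edges of a vertex over
several vertices that are forced to share its color. This device comes from
hardness proofs for coloring graphs of bounded degree~\cite{GJS,EHK}, and the value
$k+\lceil\sqrt k\,\rceil-1$ is the one in~\cite{EHK}. Here we must also preserve the
degeneracy.

\begin{proof}[Proof of the second point of Theorem~\ref{thm:exp}]
We first modify $G_m$. Let $v$ be a vertex and let $w_1,\dots,w_d$ be its
neighbors that come later in the construction of $G_m$. Put $v^0=v$. For
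$t=1,\dots,d$, add four vertices $e^t,f^t,v^t,\bar v^t$. Join $e^t$ to $f^t$, join
both to $v^{t-1}$, $v^t$ and $\bar v^t$, and replace the edge $vw_t$ by
$\bar v^tw_t$. Insert the new vertices right after $v$, in the order of their
creation.

Doing this for every $v\in V(G_m)$ gives a graph $G'_m$ with $O(m)$ vertices and
maximum degree $4$, in which every vertex has at most two earlier neighbors. In
every $3$-coloring, $v^t$ and $\bar v^t$ have the color of $v$. It follows that the
$3$-colorings of $G'_m$ restrict exactly to those of $G_m$.

Let $s=\lceil\sqrt k\,\rceil\ge2$. We build $G$ one vertex at a time, joining each
new vertex to at most $k-1$ earlier ones and keeping all degrees at most $k-1+s$.
For each $j\le k-3$, some vertices, including $u_j$ itself, will be \emph{copies}
of $u_j$; they have the color of $u_j$ in every $k$-coloring. A copy of $u_j$ of
current degree $d$ offers $k-1+s-d$ \emph{ports} of type $j$, and joining a new
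vertex to it uses one of them.

The vertices $u_1,\dots,u_{k-3}$ are introduced in this order, and $u_j$ is joined
to one copy of each of $u_1,\dots,u_{j-1}$. So they have distinct colors, and $u_j$
initially offers $k-j+s$ ports. We obtain more ports of type $j$ by the following
operation.
\begin{itemize}
\item Add a clique of $k-j$ vertices, and join each of them to one copy of each of
  $u_1,\dots,u_j$.
\item Add $s$ pairwise non-adjacent vertices, and join each of them to the whole
  clique and to one copy of each of $u_1,\dots,u_{j-1}$.
\end{itemize}
The clique must use all the colors other than those of $u_1,\dots,u_j$, so the last
$s$ vertices are new copies of $u_j$. Every $k$-coloring of the graph built so far
extends to the added vertices. Each of them has at most $k-1$ earlier neighbors,
and those of the clique end with degree $k-1+s$.

The operation uses $k-j$ ports of type $j$ and $O_k(1)$ ports of smaller types, and
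creates $s^2\ge k>k-j$ ports of type $j$. We always produce in advance the ports of
smaller types that are about to be used, both for this operation and for
introducing $u_j$. In this way at least $k-j$ ports of each existing type $j$ stay
available. By induction on $j$, an additional port of any type costs $O_k(1)$
vertices.

Finally, produce $|V(G'_m)|$ ports of each type, and add $G'_m$ in the order above,
joining each of its vertices to one copy of each $u_j$. These vertices have at most
$k-1$ earlier neighbors and degree at most $k+1\le k-1+s$. The graph $G$ is thus
$(k-1)$-degenerate, has $O_k(m)$ vertices and has maximum degree at most $k-1+s$.
Its $k$-colorings induce exactly the assignments of distinct colors to the $u_j$
together with a coloring of $G'_m$ in the three remaining colors. So $G$ simulates
$J$, and Lemma~\ref{lem:simulate} applies.
\end{proof}

\end{document}
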